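\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\one{{\bf 1}}
\def\GG{\mathcal{G}}
\def\pf{\medbreak\noindent{\bf Proof.} }
\def\pfof#1{\medbreak\noindent{\bf Proof of #1.} }

\title{Recurrence of Planar Graph Limits\\ via Ramsey's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Schramm proved that a distributional limit of uniformly rooted
finite planar graphs of bounded degree is almost surely recurrent. We give a
short elementary proof. If many vertices are at small effective resistance
from each other, then Ramsey's theorem selects some that are nearly
equidistant, and random paths following the currents between these form a
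$K_5$ minor. Kac's formula turns this into recurrence. The proof uses no
circle packings, eigenvalue bounds or separator theorems, and it applies
unchanged to graphs with an excluded minor.
\end{abstract}

\section{Introduction}

\subsection{Random walks on planar limits}

Questions about random triangulations led Benjamini and Schramm~\cite{BS} to
look at a large planar graph from a typical vertex. They showed that when the
degrees are bounded, the graph seen in the limit is recurrent. Their proof
extends the graphs to triangulations, represents these by circle packings,
controls the accumulation points of the limit packing by a multiscale counting
lemma, and then applies a recurrence criterion for packings~\cite{HS}.
Gurel-Gurevich and Nachmias~\cite{GN} made this argument quantitative and
relaxed the degree bound to an exponential tail. In~\cite{AHNR} the counting
lemma is replaced by mass transport on infinite packings. Lee~\cite{Lee} used
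the conformal weights of~\cite{KLPT} instead of packings, and so extended the
theorem to graphs with an excluded minor. (He reports an earlier proof of this
extension by Angel and Szegedy, based on Robertson--Seymour theory.)

The shortest earlier proof known to us is the recent one of
Benjamini~\cite{B}. It builds cutoff functions of small energy by an induction
over scales, taking as input the Spielman--Teng bound on the spectral gap of
planar graphs. That bound is in turn proved by circle packing~\cite{ST}, or by
convex duality and a metric embedding theorem~\cite{BLR}.

It will be shown here that no such input, and no induction over scales, is
needed. The tools are Ramsey's theorem, the maximum principle, and two
textbook identities for hitting times. All that we use about planar graphs is
that they have no $K_5$ minor.

\subsection{Distributional limits}

Graphs are connected and locally finite. Multiple edges and loops are allowed,
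and are counted in the degrees. A {\bf rooted graph} $(G,o)$ is a graph with a
distinguished vertex. A random finite rooted graph is {\bf unbiased} if, given
the graph, the root is uniform among its vertices. Random rooted graphs
$(G_j,o_j)$ have the {\bf distributional limit} $(G,o)$ if for every $n$ the
ball of radius $n$ about $o_j$ in $G_j$, viewed up to rooted isomorphism,
converges in law to the ball of radius $n$ about $o$ in $G$.

A graph has a {\bf $K_h$ minor} if the complete graph on $h$ vertices can be
obtained from a subgraph by contracting edges. These operations preserve
planarity, so a planar graph has no $K_5$ minor.

\begin{theorem}\label{main}
Suppose that $(G_j,o_j)$ are unbiased random finite planar graphs whose
degrees are all at most some fixed $M<\infty$, and that they have a
distributional limit $(G,o)$. Then $G$ is almost surely recurrent.
The same is true if, instead of being planar, the graphs $G_j$ have no $K_h$
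minor for some fixed $h$.
\end{theorem}

\noindent{\bf Remarks}.
The first assertion is the theorem of~\cite{BS}. The second was conjectured
there and is proved in~\cite{Lee}.

The proof has two steps, both carried out in a single finite graph. First,
every large set of vertices contains two at large effective resistance
(Proposition~\ref{far}). For planar graphs this is a qualitative form of a
lemma that Jonasson and Schramm~\cite[Lemma 3.1]{JS} proved by circle packing.
Second, in any bounded degree graph with this property, random walk from a
typical vertex soon returns to its starting point (Lemma~\ref{escape}). We
have not seen this reduction, or our proof of the first step, elsewhere.

Several ingredients are borrowed. Lemma~\ref{meet} is a version of the
congestion bound of Biswal, Lee and Rao~\cite{BLR}, and its proof by a randomly
placed subdivided clique follows Korhonen and Lokshtanov~\cite{KL}. The
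estimate~\eqref{sum} is the familiar bound of total variation by entropy;
related bounds on sums of absolute values of currents appear
in~\cite{SRS,GNS}. The inequality~\eqref{foster} comes from the random walk
proof of Foster's theorem (see~\cite{T}), applied to the walk watched on a
subset. All of these are proved below.
\medskip

The theorem also has a finite form. Fix $M$ and $h\ge5$, and let $\GG$ be the
class of finite graphs with degrees at most $M$ and no $K_h$ minor. For a
finite graph $H$, let $\phi(n,H)$ be the probability that simple random walk
from a uniform vertex does not return to that vertex in its first $n$ steps.
(On a graph with one vertex, the walk stays put.)

\begin{corollary}\label{finite}
As $n\to\infty$, we have $\phi(n,H)\to0$ uniformly over $H\in\GG$.
\end{corollary}

Section~2 proves the corollary and the theorem together. Section~3 comments on
the rate of convergence and on the hypotheses.

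\section{Recurrence}

Let $H=(V,E)$ be a finite graph, regarded as a network of unit resistors.
Give each edge $e$ an arbitrary orientation, from $e^-$ to $e^+$, and for
$f:V\to\mathbb R$ put $\nabla f(e):=f(e^-)-f(e^+)$. The Laplacian is
$\Delta:=\nabla^*\nabla$, so that
$\sum_e\nabla f(e)\nabla g(e)=\sum_v g(v)\Delta f(v)$.
If $\Gamma$ is the pseudo-inverse of $\Delta$, then the
{\bf effective resistance} is $R(x,y)=\Gamma(x,x)+\Gamma(y,y)-2\Gamma(x,y)$.
Hence the function
$$
u_{xy}(v):=\tfrac12\bigl(R(y,v)-R(x,v)\bigr)
$$
differs from $\Gamma(x,v)-\Gamma(y,v)$ by a constant, and
$\Delta u_{xy}=\one_x-\one_y$. In other words, $\nabla u_{xy}$ is the unit
current from $x$ to $y$.

Most of the work goes into the following statement.

\begin{prop}[Large sets have large resistance]\label{far}
For every $r>0$ there is an $N=N(r,M,h)$ such that in each $H\in\GG$, any $N$
vertices include two with $R(x,y)>r$.
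\end{prop}

\pf
Choose an integer $m\ge2$ so large that
\begin{equation}\label{m}
\frac{2+32Mr\log(2m)}{m}<\frac1{2h^4}\,.
\end{equation}
By Ramsey's theorem, there is an $N$ such that every coloring of the edges of
$K_N$ with $m$ colors contains a monochromatic $K_m$. Suppose that $H\in\GG$
has $N$ vertices with pairwise resistances at most $r$. Giving the pair
$\{x,y\}$ the color $\lceil mR(x,y)/r\rceil$, we find among them a set $C$ of
$m$ vertices such that the resistances between distinct points of $C$ all lie
in one interval of length $r/m$.

For $x\in C$, define
$$
f_x:=\frac{2r}m+\frac1m\sum_{y\in C}u_{xy}\,.
$$
Since $u_{xz}-u_{yz}=u_{xy}$ and $u_{yx}=-u_{xy}$, we have
\begin{equation}\label{f}
f_x-f_y=u_{xy},\qquad \sum_{x\in C}f_x=2r,\qquad
\Delta f_x=\one_x-\frac1m\one_C\,.
\end{equation}
The point of the choice of $C$ is that these functions are positive. Indeed,
let $v\in C$. Then $u_{xy}(v)\ge-r/(2m)$ for $y\in C\setminus\{v\}$, and
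$u_{xv}(v)\ge-r/2$. Thus $\sum_{y\in C}u_{xy}(v)\ge-r$, and $f_x(v)\ge r/m$.
As $f_x$ is harmonic off $C$, the maximum principle extends this bound to all
of $V$. The functions add up to $2r$, and therefore
\begin{equation}\label{bounds}
r/m\le f_x\le 2r\qquad\text{on }V.
\end{equation}

Next we show that the currents $\nabla f_x$ overlap very little. For $a,b>0$
we have $(a-b)^2/(a+b)\le(a-b)(\log a-\log b)$. Apply Cauchy--Schwarz with the
weights $f_x(e^-)+f_x(e^+)$, whose sum over $x\in C$ is $4r$, to get
$$
\Bigl(\sum_{x\in C}|\nabla f_x(e)|\Bigr)^2
\le 4r\sum_{x\in C}\nabla f_x(e)\,\nabla(\log f_x)(e)\,.
$$
By~\eqref{f} and~\eqref{bounds},
$$
\sum_e\nabla f_x(e)\,\nabla(\log f_x)(e)
=\log f_x(x)-\frac1m\sum_{y\in C}\log f_x(y)\le\log(2m)\,.
$$
Consequently,
\begin{equation}\label{sum}
\sum_e\Bigl(\sum_{x\in C}|\nabla f_x(e)|\Bigr)^2\le4rm\log(2m)\,.
\end{equation}

This will contradict the next lemma, whose proof is postponed for a moment.

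\begin{lemma}\label{meet}
Let $C$ be a nonempty set of vertices in a finite graph with no $K_h$ minor.
Suppose that for all $x,y\in C$ we are given the law of a random path
$\gamma_{xy}$ from $x$ to $y$. Let $\gamma$ be obtained by choosing $x$ and $y$
independently and uniformly in $C$, and then sampling $\gamma_{xy}$. Then two
independent copies of $\gamma$ share a vertex with probability at least
$1/(2h^4)$.
\end{lemma}

\pfof{Proposition~\ref{far}, continued}
For $x\ne y$, the unit current $\nabla u_{xy}$ runs from higher to lower
voltage, so it has no directed cycles. It is therefore a convex combination of
paths from $x$ to $y$ that follow its direction. (Follow the current from $x$
until $y$ is reached, subtract the largest possible multiple of this path, and
repeat.) This gives a random path $\gamma_{xy}$ that uses each edge $e$ with
probability $|\nabla u_{xy}(e)|$. Let $\gamma_{xx}$ be the path with the single
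vertex $x$, and define $\gamma$ as in the lemma. By~\eqref{f},
$$
p(e):=\P[e\in\gamma]
=\frac1{m^2}\sum_{x,y\in C}|\nabla f_x(e)-\nabla f_y(e)|
\le\frac2m\sum_{x\in C}|\nabla f_x(e)|\,,
$$
so~\eqref{sum} gives $\sum_ep(e)^2\le16r\log(2m)/m$.

The path $\gamma$ is a single vertex with probability $1/m$. Otherwise, each of
its vertices lies on one of its edges. Hence the probability that two
independent copies of $\gamma$ share a vertex is at most
$$
\frac2m+\sum_v\Bigl(\sum_{e\ni v}p(e)\Bigr)^2
\le\frac2m+2M\sum_ep(e)^2
\le\frac{2+32Mr\log(2m)}m\,.
$$
By~\eqref{m}, this contradicts Lemma~\ref{meet}.
\qed

\pfof{Lemma~\ref{meet}}
Let $F$ be obtained from $K_h$ by replacing each edge with a path of three
edges. Place the vertices of $F$ at independent uniform points of $C$. Given
these positions, sample independently for each edge of $F$ (oriented
arbitrarily) a path $\gamma_{xy}$ between the positions $x,y$ of its endpoints.
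Two edges of $F$ without a common endpoint then receive independent copies of
$\gamma$. There are fewer than $2h^4$ such pairs of edges. If the lemma fails,
then in some outcome every such pair receives vertex-disjoint paths.

In that outcome, let $A_i$ be the union of the paths given to the edges of $F$
at the $i$th vertex of $K_h$. The sets $A_1,\dots,A_h$ are connected and
pairwise disjoint. The path given to the middle edge between $i$ and $j$ meets
$A_i$ and $A_j$, but it avoids every other $A_k$ and every other middle path.
Shorten it to a path from $A_i$ to $A_j$ with no interior vertex in
$A_i\cup A_j$. Contracting each $A_i$ to a point, and each shortened path to an
edge, yields a $K_h$ minor, which is a contradiction.
\qed
\bigskip

To pass from resistances to returns, we recall two identities. Let $(X_t)$ be
simple random walk on $H$, let $\tau_y$ be the first time $t\ge0$ with $X_t=y$,
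and for a nonempty $S\subset V$ let $\sigma_S$ be the first time $t\ge1$ with
$X_t\in S$. Write $\sigma_x$ for $\sigma_{\{x\}}$. Kac's
formula~\cite[Ch.~2]{AF} and the commute time identity~\cite{CRRST} state that
\begin{equation}\label{kac}
\sum_{x\in S}\deg(x)\,\E_x[\sigma_S]=2|E|,\qquad
\E_x[\tau_y]+\E_y[\tau_x]=2|E|\,R(x,y)\,.
\end{equation}
The second identity shows that $R$ satisfies the triangle inequality.

\begin{lemma}\label{escape}
Let $H$ be a finite graph with degrees at most $M$, in which any $N$ vertices
include two with $R(x,y)>r$. Then for every $n\ge1$,
$$
\phi(n,H)\le\frac4r+\frac{MN}n\,.
$$
\end{lemma}

\pf
We may assume that $|V|\ge2$. By the triangle inequality, fewer than $N$
vertices lie within resistance $r/2$ of any given vertex. A greedy coloring
therefore splits $V$ into at most $N$ classes, so that distinct vertices in the
same class have $R(x,y)>r/2$.

Fix a class $S$. For $x,y\in S$ put
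$c(x,y):=\deg(x)\,\P_x[X_{\sigma_S}=y]$. Reversing paths shows that
$c(x,y)=c(y,x)$. By Kac's formula for $\{x\}$ and the Markov property at time
$\sigma_S\le\sigma_x$,
$$
2|E|=\deg(x)\,\E_x[\sigma_x]\ge\sum_{y\in S}c(x,y)\,\E_y[\tau_x]\,.
$$
Sum over $x\in S$, and use the symmetry of $c$ and the commute time identity,
to obtain
\begin{equation}\label{foster}
2|S|\ge\sum_{x,y\in S}c(x,y)R(x,y)
\ge\frac r2\sum_{x\in S}\P_x[X_{\sigma_S}\ne x]\,.
\end{equation}
If the walk from $x\in S$ has not returned by time $n$, then either
$X_{\sigma_S}\ne x$ or $\sigma_S>n$. So~\eqref{foster}, Markov's inequality and
Kac's formula for $S$ give
$$
\sum_{x\in S}\P_x[\sigma_x>n]\le\frac{4|S|}r+\frac{2|E|}n\,.
$$
Now sum over the classes, divide by $|V|$, and recall that $2|E|\le M|V|$.
\qed

\pfof{Corollary~\ref{finite} and Theorem~\ref{main}}
Proposition~\ref{far} and Lemma~\ref{escape} show that
$\limsup_n\sup_{H\in\GG}\phi(n,H)\le4/r$ for every $r>0$, which proves the
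corollary.

In the theorem, we may assume that each $G_j$ lies in $\GG$, with $h=5$ in the
planar case. Let $q_n(G,o)$ be the probability that the walk on $G$ from $o$
does not return in its first $n$ steps. It depends only on the ball of radius
$n$ about $o$, and there are finitely many such balls with degrees at most $M$.
Since the graphs $(G_j,o_j)$ are unbiased,
$$
\E\bigl[q_n(G,o)\bigr]=\lim_{j\to\infty}\E\bigl[q_n(G_j,o_j)\bigr]
=\lim_{j\to\infty}\E\bigl[\phi(n,G_j)\bigr]\le\sup_{H\in\GG}\phi(n,H)\,.
$$
The right side tends to $0$ as $n\to\infty$. Thus the probability
$\inf_nq_n(G,o)$ of never returning to $o$ vanishes almost surely.
\qed

\section{Concluding Remarks}

\subsection{The rate of decay}

In~\eqref{m} one may take $m=O(r\log r)$ for large $r$, and the usual bound on
Ramsey numbers allows $N=m^{m^2}$. With $r=\sqrt{\log n}/(\log\log n)^2$,
Lemma~\ref{escape} then gives $\phi(n,H)\le(\log n)^{-1/2+o(1)}$ uniformly
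over $\GG$.

For planar graphs the correct order is $1/\log n$, as was guessed in~\cite{BS}
and proved in~\cite{GN}. Our loss comes entirely from Proposition~\ref{far}.
Indeed, it follows from~\cite[Lemma 3.1]{JS} that in a planar graph with
degrees at most $M$, any $N\ge2$ vertices include two at resistance at least
$c\log N$, where $c=c(M)>0$. Using this in Lemma~\ref{escape}, with
$r=(c/2)\log n$ and $N=\lfloor\sqrt n\rfloor+1$, recovers the sharp bound
$\phi(n,H)=O(1/\log n)$.

\subsection{The role of the hypotheses}

The excluded minor enters only through Lemma~\ref{meet}. Large boxes in
$\mathbb Z^3$ have bounded resistances, and there the proof of
Proposition~\ref{far} constructs arbitrarily large complete minors. The degree
bound enters that proof only when we pass from shared edges to shared vertices.
A star with many leaves shows that the proposition is false without it, and we
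do not recover the results of~\cite{GN,Lee,B} on unbounded degrees.

\end{document}
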